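\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{Selecting hierarchical log-linear models of arbitrary order\\ in smoothed polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selection of a hierarchical log-linear model for $K$ categorical variables under multinomial sampling. When interactions may involve $t$ variables, the known general methods take time $K^{\Omega(t)}$. This is believed to be necessary in the worst case, because the problem contains sparse parity with noise. We prove that the obstruction disappears for generic parameters. Take any model with bounded local interaction strength and non-negligible generators, and perturb its two-way terms slightly at random. For every fixed $\gamma>0$, the whole model can then be recovered from $O(K^\gamma)$ observations in time polynomial in $K$, with an exponent that does not depend on $t$. Neither irrepresentability nor decay of correlations is assumed. Under the usual hardness hypothesis for noisy parity, the best exponent is of order $\gamma^{-1/2}$, and it is of order $\log(1/\gamma)$ if all interactions are perturbed. Finally, $O(\log K)$ observations and nearly quadratic time suffice to recover the interactions of all but an arbitrarily small fraction of the variables.
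\end{abstract}

\section{Introduction}\label{sec:intro}

Hierarchical log-linear models are the standard description of dependence among categorical variables, and choosing the model is the central task in the analysis of a contingency table. When there are many variables, the sample occupies a vanishing fraction of the cells, and the classical comparison of competing models breaks down. Nardi and Rinaldo \cite{NR} showed that the model can still be selected consistently by the group lasso, under eigenvalue and irrepresentability conditions on the Fisher information. Their convex program has as many parameters as the saturated model, and they left open its efficient solution in very high dimension. Computation remains an obstacle in current work on large tables \cite{VW}.

The statistical side of the problem has since been greatly clarified. Bresler \cite{Bresler} removed irrepresentability conditions for Ising models. Hamilton, Koehler and Moitra \cite{HKM}, Klivans and Meka \cite{KM}, and Vuffray, Misra and Lokhov \cite{VML} treated interactions among up to $t$ of the $K$ variables, using $O(\log K)$ observations and about $K^t$ operations. An exponent proportional to $t$ is regarded as intrinsic. A model with one interaction already encodes sparse parity with noise \cite{BGS,KM}, for which the best known algorithms take time $K^{\Omega(t)}$ \cite{Valiant}. The known ways around this barrier require decay of correlations, as in Bresler, Mossel and Sly \cite{BMS}, or replace independent observations by a trajectory of a Markov chain, as in Gaitonde, Moitra and Mossel \cite{GMM}.

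In practice, one fits low-order terms first and uses them to decide where to look for higher-order terms; see Schmidt and Murphy \cite{SM}. The difficulty in justifying such a search is that the first fit is misspecified. The omitted interactions can cancel true low-order terms and create false ones, even between variables that are far apart in the model.

In this article, we prove that a search of this kind succeeds for generic parameters. We use the framework of smoothed analysis \cite{ST}: the model and its parameters are arbitrary, subject to the usual bounds on their sizes, and the two-way terms of the model are then perturbed by noise of range $\sigma$. The noise may be much smaller than the higher-order terms, and all the variables may be strongly correlated. For instance, Theorem \ref{thm:exact} recovers the model exactly from $O(\sqrt K\log K)$ observations in $O(K^{14})$ operations, \emph{for every fixed $t$}. The order enters only through a factor $(C/\sigma)^{O(t)}$, so the time can remain polynomial when $t$ grows like $\log K/\log\log K$. To our knowledge, this is the first such guarantee for undirected models with independent observations and without decay of correlations. Assuming that noisy parity is hard, we also determine, up to constant factors, how the exponent must depend on the sample size.

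Our estimator is built on the interaction screening loss of Vuffray, Misra, Lokhov and Chertkov \cite{VMLC}. We show that, for a suitable modification of this loss, the bias caused by misspecification hardly depends on the coefficients being fitted. The bias may be large, but it cannot follow the noise and cancel it.

Section \ref{sec:models} describes the models and Section \ref{sec:estimator} defines the estimator. Section \ref{sec:analysis} contains the consistency theorems and the lower bounds. In Section \ref{sec:conclusions} we compare them with the closest earlier results. All proofs are in Section \ref{sec:proofs}.

\subsection{Notation}

Let $\cK=\{1,\ldots,K\}$ with $K\ge2$, and let $X=(X_1,\ldots,X_K)$, where $X_k$ takes values in $\{1,\ldots,I_k\}$ and $2\le I_k\le q$. For $h\subseteq\cK$ we write $x_h=(x_k)_{k\in h}$. The Euclidean norm is $\|\cdot\|$, and $y_+=\max(y,0)$. The average over the $N$ observations is denoted by $\Eh$. When $\E$ is applied to an estimated function of $X$, the estimate is held fixed. Running times count arithmetic operations, comparisons and evaluations of elementary functions.

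\section{Log-linear models}\label{sec:models}

We use the parametrization of \cite{NR}. Let $\mathrm Z_k$ be the $I_k\times(I_k-1)$ matrix with columns $e_1-e_2,\ e_2-e_3,\ldots$ For nonempty $h\subseteq\cK$, the design matrix $\mathrm U_h$ is the Kronecker product whose $k$th factor is $\mathrm Z_k$ if $k\in h$ and a column of ones otherwise. Every positive distribution of $X$ can be written uniquely as
\[
\pi_\theta(x)\propto\exp\Big(\sum_{h\ne\varnothing}\psi_h(x)\Big),\qquad \psi_h=\mathrm U_h\theta_h .
\]
We need three properties of this design. Each column of $\mathrm U_h$ is a function of $x_h$ with values in $\{-1,0,1\}$. It sums to zero over $x_k$ for every $k\in h$. The first column is
\[
z_h(x)=\prod_{k\in h}z(x_k),\qquad z(x_k)=1\{x_k=1\}-1\{x_k=2\}.
\]
We write $\vartheta_h$ for the first coordinate of $\theta_h$. For binary variables, $\theta_h=\vartheta_h$.

A hierarchical model $\Delta$ is a family of subsets of $\cK$ that is closed under taking subsets. It consists of the distributions with $\theta_h=0$ for all $h\notin\Delta$. Its \emph{generators} are its maximal nonempty members, and $\cF_k$ denotes the set of generators containing $k$. We observe $N$ independent realizations of $X\sim\pi_\theta$, and we wish to recover $\Delta$.

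\subsection{Generic parameters for hierarchical log-linear models}

The model $\Delta$ is fixed and arbitrary. Its parameter $\theta$ is drawn once, before the sample, from a distribution unknown to the statistician. For $\lambda\ge1$, $\alpha,\sigma\in(0,1]$ and $m\in\{2,3,\ldots,\infty\}$, we consider the following conditions. The first two are required to hold almost surely.

\begin{itemize}
\item[{[W]}] For every $k$, $\sum_{h\ni k}\|\theta_h\|_1\le\lambda$.
\item[{[G]}] Every generator $F$ has $|F|\le t$, and the average of $\psi_F^2$ over all cells is at least $\alpha^2$.
\item[{[S$_m$]}] For every $h\in\Delta$ with $2\le|h|\le m$, the conditional law of $\vartheta_h$ given all other coordinates of $\theta$ has a density bounded by $1/\sigma$.
\end{itemize}

Conditions [W] and [G] are the standard width and signal strength conditions \cite{KM,VML}. No lower bound is placed on terms that are not generators.

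Our main case is $m=2$, the weakest of the conditions [S$_m$]. It holds if one starts from any parameter of the model and adds independent uniform noise on $[0,\sigma]$ to its two-way coefficients. Main effects and all higher-order interactions may be chosen by an adversary. The case $m=\infty$ covers a parameter drawn uniformly from a cube of side $\sigma$ in the parameter space of $\Delta$. Results under [S$_m$] are therefore quantitative statements about almost every distribution in every hierarchical model.

\section{The screening estimator for log-linear models}\label{sec:estimator}

We first explain the idea. Fix a variable $b$ and minimize $\E\exp(-\sum_{j\neq b}w_jz_{\{b,j\}}(X))$ over $w$. This expectation is a ratio of normalizing constants. Its numerator depends on $w_j$ and $\vartheta_{\{b,j\}}$ only through their difference, and its denominator does not depend on $w$. Hence the minimizer is
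\[
w_j=\vartheta_{\{b,j\}}+\text{bias}_j,
\]
where the bias does not depend on any of the coefficients $\vartheta_{\{b,\cdot\}}$. If $F$ is a generator containing $b$, the product of the $w_j^2$ over $j\in F\setminus\{b\}$ is then unlikely to be very small. On the other hand, $\|w\|$ turns out to be bounded independently of $K$, so that only a few sets have such a large product. These sets form a short list of candidate interactions.

This argument does not yet give an estimator. The vector $w$ may have a large $\ell_1$ norm, and the exponential loss may then be governed by cells that are never observed. We therefore use the losses
\begin{equation}\label{eq:loss}
f_M(y)=\begin{cases}e^y,&y\le M,\\ e^M\{1+(y-M)+(y-M)^2/2\},&y>M,\end{cases}
\end{equation}
for which $f_M''(y)=e^{\min(y,M)}$. The cap $M$ destroys the exact shift property. We will prove that an adequate approximate version survives for at least one cap in a short list.

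Fix an integer $1\le r\le K$. For $B\subseteq\cK$ with $|B|=r$, let $\cG_B$ be the family of subsets of $B$ whose size is odd and at most $m-1$, and let $p=|\cG_B|$. Thus $p=r$ if $m=2$, and $p=2^{r-1}$ if $m=\infty$. Define the feature vector
\[
\Phi_B(x)=\big(z_{g\cup\{j\}}(x):\ g\in\cG_B,\ j\notin B\big).
\]
A vector $w$ with the same index set is divided into blocks $w_j\in\mathbb R^p$, $j\notin B$. The estimator has tuning parameters $\varepsilon,\tau\in(0,1]$, and it uses the constants
\begin{equation}\label{eq:constants}
\begin{gathered}
s=r\lambda,\qquad c=\tfrac12\big(2e^{-2\lambda}/q\big)^{r+1},\qquad R=\lceil64\,p\,t\,e^{7s}/c\rceil,\qquad L=R/\varepsilon,\\
\cM=\{(3l-1)s:\ l=1,\ldots,R\},\qquad \kappa=\alpha^2e^{-2\lambda t}.
\end{gathered}
\end{equation}
It is defined in Table \ref{tab:algo}. Each minimization there is carried out approximately, by $N$ iterations of entropic mirror descent \cite{BT}. The optimization error is included in our analysis.

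\begin{table}[ht]
\caption{Model selection by screening for hierarchical log-linear models}\label{tab:algo}
\smallskip\hrule\smallskip
\begin{enumerate}
\item For every $B$ of size $r$ and every $M\in\cM$, obtain $\widehat w^{B,M}$ by minimizing
\[
\Eh f_M(-\langle w,\Phi_B(X)\rangle)\quad\text{over}\quad\|w\|_1\le L.
\]
\item For each $\widehat w=\widehat w^{B,M}$, set
\[
\omega_j=\frac1{2K}+\frac{\|\widehat w_j\|^2}{2(1+\|\widehat w\|^2)},\qquad
\cS_{B,M}=\Big\{S\subseteq\cK\setminus B:\ |S|\le t,\ \prod_{j\in S}\omega_j\ge\tau\Big\}.
\]
Let $\cD$ consist of the nonempty sets of size at most $t$ that have the form $A\cup S$, with $A\subseteq B$ and $S\in\cS_{B,M}$ for some $B$ and $M$.
\item For every $k$, obtain $(\widehat\beta_h: h\in\cD,\ k\in h)$ by minimizing
\[
\Eh\exp\Big(-\sum_h(\mathrm U_h\beta_h)(X)\Big)\quad\text{over}\quad\sum_h\|\beta_h\|_1\le\lambda .
\]
Let $\widehat\cF_k$ consist of the maximal sets among those $h\in\cD$ that contain $k$ and satisfy
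\[
\Eh\Big(\sum_{h'\supseteq h}(\mathrm U_{h'}\widehat\beta_{h'})(X)\Big)^2\ge\kappa/4 .
\]
\item Return the hierarchical model $\widehat\Delta$ generated by $\bigcup_k\widehat\cF_k$.
\end{enumerate}
\hrule
\end{table}

Let $\cL_{B,M}(w)=\E f_M(-\langle w,\Phi_B(X)\rangle)$ be the population loss under $\pi_\theta$, and let $w^{B,M}$ minimize it over $\|w\|_1\le L$. The next lemma takes the place of an eigenvalue assumption.

\begin{lemma}\label{lem:curv}
If $\theta$ satisfies {\rm[W]} and $M\ge0$, then $v^\top\nabla^2\cL_{B,M}(w)\,v\ge c\|v\|^2$ for all $v$ and $w$. In particular, $w^{B,M}$ is unique and $\|w^{B,M}\|^2\le2/c$.
\end{lemma}

\begin{remark}
Step 3 uses known methods. The fit is the generalized interaction screening estimator of \cite{VML}, and the test adapts the evaluation of derivatives at sample points in \cite{KM}. What is new is the construction of a small family $\cD$ that contains the generators.
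\end{remark}

\subsection*{Model complexity and computational considerations}

There are about $K^t$ possible interactions. The product rule in step 2 retains a number of them that is controlled by $\tau$, whatever their sizes. No normalizing constant of the model is ever computed.

\begin{lemma}\label{lem:cost}
For every sample, $|\cS_{B,M}|\le e/\tau$, and every nonempty subset of a member of $\cD$ belongs to $\cD$. The procedure takes at most $C^tN^2K^{r+1}/\tau$ operations, where $C$ depends only on $\lambda,q,r$.
\end{lemma}

\section{Asymptotic analysis}\label{sec:analysis}

Our upper bounds hold for finite samples. They apply in particular to sequences of experiments in which $K$, $t$ and $N$ grow together. Unless $\theta$ is said to be fixed, probabilities refer to both the parameter and the sample. Throughout, $\delta\in(0,1/2)$.

\subsection{Model selection consistency}

The first lemma controls the sampling error. It reduces model selection to showing that $\cD$ contains the generators.

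\begin{lemma}\label{lem:sample}
There is a constant $C=C(\lambda,q,r)$ with the following property. Fix $\theta$ satisfying {\rm[W]} and {\rm[G]}, and let $N\ge C^t(\varepsilon^{-8}+\alpha^{-4})\log(K/\delta)$. With probability at least $1-\delta/2$,
\begin{enumerate}
\item[\rm(i)] $\|\widehat w^{B,M}-w^{B,M}\|\le\varepsilon$ for all $B$ and all $M\in\cM$;
\item[\rm(ii)] $\widehat\cF_k=\cF_k$ for every $k$ such that $\cF_k\subseteq\cD$.
\end{enumerate}
\end{lemma}

The second lemma is the main step. It says that, for a suitable cap and down to scale $\varepsilon$, the misspecified coefficients inside a generator behave as if they had a bounded joint density.

\begin{lemma}\label{lem:ball}
Assume {\rm[W]}, {\rm[G]} and {\rm[S$_m$]}. Let $F$ be a generator, let $B\subset F$ have size $r$, and put $S=F\setminus B$. There is a cap $M=M(\theta)\in\cM$ such that $w=w^{B,M}$ satisfies
\[
\Prob\big(\|w_j\|\le\rho_j\text{ for all }j\in S'\big)\le\prod_{j\in S'}\Big(\frac{27\rho_j}{\sigma}\Big)^p
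\]
for every $S'\subseteq S$ and all radii $\rho_j\ge\varepsilon$.
\end{lemma}

We can now state our main result.

\begin{theorem}\label{thm:exact}
Assume {\rm[W]}, {\rm[G]} and {\rm[S$_m$]}, and let $\gamma\in(0,1]$. There is a constant $C=C(\lambda,q,r,\gamma)$ such that, if
\[
N\ge C^t\big(\sigma^{-8}K^\gamma+\alpha^{-4}\big)\log(K/\delta),
\]
then the estimator of Table \ref{tab:algo}, tuned as in \eqref{eq:tuning}, satisfies
\[
\Prob(\widehat\Delta=\Delta)\ge1-\delta .
\]
The number of operations is at most
\[
C^t\sigma^{-2t}\,N^2K^{r+1}\Big(\frac K{\alpha\delta}\Big)^{16/(p\gamma)} .
\]
\end{theorem}

If all quantities other than $K$ are fixed and $N$ is the smallest admissible sample size, the running time is $O(K^{r+1+2\gamma+16/(p\gamma)}\log^2K)$. The exponent involves none of $t,q,\lambda,\alpha,\sigma$. The choice $m=2$, $r=6$, $\gamma=1/2$ gives the bounds quoted in the introduction.

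The order may also diverge. Suppose that $\lambda$ and $q$ are bounded, that $t=O(\log K/\log\log K)$, and that $\alpha$ and $\sigma$ are at least a negative power of $\log K$. With $\delta=1/\log K$, the theorem gives $\Prob(\widehat\Delta=\Delta)\to1$ from $K^{\gamma+o(1)}$ observations in polynomial time. The methods of \cite{HKM,KM,VML} take superpolynomial time as soon as $t\to\infty$.

The power of $K$ in the sample size is needed only for the few generators whose parameters happen to be nearly degenerate. If a small fraction of errors is tolerated, logarithmically many observations suffice.

\begin{theorem}\label{thm:local}
Assume {\rm[W]}, {\rm[G]} and {\rm[S$_2$]}, with $t,q,\lambda,\alpha,\sigma,\delta$ fixed. With $r=1$ and the tuning \eqref{eq:tuning2}, the procedure uses $O(\log K)$ observations and $O(K^2\log^2K)$ operations, and
\[
\Prob(\widehat\cF_k=\cF_k)\ge1-\delta\qquad\text{for every }k\in\cK .
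\]
In particular, the expected fraction of variables whose generators are not recovered exactly is at most $\delta$.
\end{theorem}

\subsection{The trade-off between sample size and computation}

The exponent in Theorem \ref{thm:exact} grows as $\gamma\to0$. We now show that it grows at the right rate.

In the \emph{noisy parity problem} of size $t$, one observes $n$ binary variables with law proportional to $\exp(z_T(x))$ and must find the unknown set $T$, where $|T|=t$. Equivalently, one variable is the parity of $t-1$ others, flipped with probability $1/(1+e^2)$. The usual hardness hypothesis is the following; see \cite{BGS,GMM,Valiant}.
\begin{itemize}
\item[{[P]}] There is $a_0>0$ such that, for every sufficiently large $t$, no randomized algorithm finds every $T$ with probability at least $2/3$ in $O(n^{a_0t})$ operations.
\end{itemize}
Let $a_m(\gamma)$ be the infimum of the numbers $a$ with the following property. For every fixed $t,q,\lambda,\alpha,\sigma$, some algorithm using $O(K^\gamma)$ observations and $O(K^a)$ operations recovers $\Delta$ with probability at least $3/4$ whenever [W], [G] and [S$_m$] hold. Under [P], this infimum would be infinite without the condition [S$_m$].

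\begin{theorem}\label{thm:tradeoff}
\begin{enumerate}
\item[\rm1.] As $\gamma\to0$, $a_2(\gamma)=O(\gamma^{-1/2})$ and $a_\infty(\gamma)=O(\log(1/\gamma))$. Under {\rm[P]},
\[
a_2(\gamma)=\Theta(\gamma^{-1/2})\qquad\text{and}\qquad a_\infty(\gamma)=\Theta(\log(1/\gamma)).
\]
\item[\rm2.] Let $q=\lambda=m=2$. Suppose that, for each $t$, an algorithm recovers $\Delta$ with probability at least $3/4$ in $O((K/(\alpha\sigma))^{a(t)})$ operations whenever {\rm[W]}, {\rm[G]} and {\rm[S$_2$]} hold. Under {\rm[P]}, $a(t)=\Omega(t)$.
\end{enumerate}
\end{theorem}

Under [P], part 1 shows that exact recovery cannot combine $K^{o(1)}$ observations with an exponent independent of $t$. Thus the errors allowed in Theorem \ref{thm:local} cannot be eliminated. Part 2 shows that the factor $\sigma^{-2t}$ in Theorem \ref{thm:exact} cannot be replaced by $\sigma^{-o(t)}$.

\section{Conclusions}\label{sec:conclusions}

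We have shown that the cost $K^{\Omega(t)}$ of selecting a log-linear model is caused by exceptional parameter values. Within every hierarchical model, generic two-way terms make the selection problem solvable in polynomial time with a fixed exponent.

Our results differ from the closest earlier ones in several ways. First, the estimator is not the group lasso of \cite{NR}, and the two sets of assumptions are not nested. We require bounded width and generic two-way terms. We require neither an upper bound on the Fisher information nor near orthogonality between present and absent interactions, and we avoid the saturated likelihood.

Secondly, Bresler, Mossel and Sly \cite{BMS} screen by marginal correlations. They obtain nearly quadratic time when correlations decay exponentially and are bounded away from zero along all edges. For generic parameters, the smallest edge correlation can be a negative power of $K$, and the exponent in their bound then grows with the degree. Thresholding our coefficients one at a time would have the same defect. The product rule avoids it because many coefficients within one generator are unlikely to be small together.

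Thirdly, random perturbations are known to make parities learnable in supervised problems. Kalai, Samorodnitsky and Teng \cite{KST} combine anti-concentration with a Parseval bound on the number of large coefficients under product distributions. Our counting argument is in the same spirit. Chandrasekaran and Klivans \cite{CK} learn juntas under Markov random fields with perturbed main effects, but they take the graph as known or learn it first in time $K^{O(t)}$.

Some limitations remain. The lower bounds are conditional on [P]. We have not optimized the numerical exponents, and the constant $C$ is doubly exponential in $r\lambda$, so the stated tuning is not meant for practical use. We do not know whether exact recovery with a fixed exponent is possible when only the main effects are perturbed.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:curv}]
We use the random-cluster coupling of Edwards and Sokal \cite{ES}. Put $b_h=\|\theta_h\|_1$, so that $|\psi_h|\le b_h$. Given $X=x$, declare each $h$ \emph{closed} with probability $e^{-\psi_h(x)-b_h}\in[e^{-2b_h},1]$, independently. Let $\cO$ be the family of the remaining sets. The joint law of $(X,\cO)$ is proportional to
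\[
\prod_{h\notin\cO}e^{-b_h}\prod_{h\in\cO}\big(e^{\psi_h(x)}-e^{-b_h}\big).
\]
Call a variable \emph{free} if it belongs to no member of $\cO$. The display shows that, given $\cO$, the free variables are uniform, and are independent of each other and of the other variables. By [W], any $r+1$ given variables are all free with probability at least $e^{-2\lambda(r+1)}$.

Condition on a value of $\cO$ for which all of $B$ is free. Exchanging the levels $1$ and $2$ of every variable in $B$ preserves the conditional law. It changes the sign of $\Phi=\Phi_B$, because the members of $\cG_B$ have odd size. Since $f_M''(y)+f_M''(-y)\ge1$, we get
\[
\E\big[f_M''(-\langle w,\Phi\rangle)\langle v,\Phi\rangle^2\mid\cO\big]\ge\tfrac12\E\big[\langle v,\Phi\rangle^2\mid\cO\big].
\]
If $j\notin B$ is free, then $z_{g\cup\{j\}}$ is conditionally orthogonal to every other coordinate of $\Phi$. Indeed, in their product the factor $z(X_k)$ occurs exactly once for some free $k$. Its conditional second moment is at least $(2/q)^{r+1}$. The right-hand side is therefore at least $\frac12(2/q)^{r+1}\sum_{j\text{ free}}\|v_j\|^2$. Averaging over $\cO$ gives the bound on the Hessian.

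Strong convexity and first-order optimality now give
\begin{equation}\label{eq:strong}
\cL_{B,M}(v)-\cL_{B,M}(w^{B,M})\ge\tfrac c2\|v-w^{B,M}\|^2\qquad\text{whenever }\|v\|_1\le L.
\end{equation}
The remaining claims follow, since $\cL_{B,M}\ge0$ and $\cL_{B,M}(0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
Since $\sum_j\omega_j\le1$,
\[
\tau|\cS_{B,M}|\le\sum_S\prod_{j\in S}\omega_j\le\prod_j(1+\omega_j)\le e .
\]
Each $\omega_j$ is at most one, so $\cS_{B,M}$ is closed under taking subsets. This gives the claim about subsets of members of $\cD$. It also allows us to enumerate $\cS_{B,M}$ by adding one variable at a time, at a cost of $O(tK)$ per member. We have $|\cD|\le2^rK^rRe/\tau$, and duplicates can be removed by sorting.

Step 1 consists of at most $K^rR$ programs. Each takes $N$ iterations of cost $O(NprK)$. In step 3, each $h\in\cD$ contributes at most $q^t$ coordinates to at most $t$ programs, and it enters at most $2^t$ test statistics in each. That step costs at most $C^tN^2|\cD|$ operations. Since $R\le Ct$, the total is as claimed.
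\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
We use two standard facts. Let $\Psi(X)\in[-1,1]^P$, and let $\varphi$ be convex and $G$-Lipschitz on $[-\ell,\ell]$. For $\delta_0\in(0,1)$, put
\begin{equation}\label{eq:xi}
\xi=5G\ell\sqrt{\log(4P/\delta_0)/N}.
\end{equation}
First, with probability at least $1-\delta_0$,
\[
\sup_{\|v\|_1\le\ell}\big|(\Eh-\E)\varphi(\langle v,\Psi\rangle)\big|\le\xi .
\]
Indeed, symmetrization and contraction bound the mean of each one-sided supremum by $2G\ell\sqrt{2\log(2P)/N}$, and the bounded differences inequality adds $G\ell\sqrt{2\log(2/\delta_0)/N}$; see \cite[Chapter 26]{SB}. Secondly, $N$ iterations of entropic mirror descent minimize the empirical loss over this ball to within $G\ell\sqrt{2\log(2P)/N}\le\xi$; see \cite{BT}. On the event above, the output thus minimizes the population loss to within $3\xi$. This remains true if the minimization is restricted to a set of coordinates that depends on the sample.

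For (i), take $\Psi=\Phi_B$, $\varphi(y)=f_M(-y)$, $\ell=L$, $G=2e^ML$ and $\delta_0=\delta/(4K^rR)$. By \eqref{eq:strong}, it suffices to have $3\xi\le c\varepsilon^2/2$. Here $M\le3Rs\le Ct$ and $L\le Ct/\varepsilon$, so this holds when $N\ge C^t\varepsilon^{-8}\log(K/\delta)$. The total failure probability is at most $\delta/4$.

For (ii), let $\Psi$ consist of all columns of all $\mathrm U_h$ with $1\le|h|\le t$, so that $P\le(qK)^t$. Take $\ell=\lambda$, $G=e^\lambda$ and $\delta_0=\delta/8$, and use both $\varphi(y)=e^{-y}$ and $\varphi(y)=y^2$. The assumption on $N$ ensures that $\xi\le\kappa e^{-5\lambda t}/100$. We work on the two resulting events.

Suppose that $\cF_k\subseteq\cD$. Then $g=\sum_{h\ni k}\psi_h$ is feasible in the $k$th program. Let $\widehat g=\sum_h\mathrm U_h\widehat\beta_h$ be the fitted function. The function $\pi_\theta e^{-g}$ does not depend on $x_k$, while $\widehat g-g$ sums to zero over $x_k$. Hence $\E[e^{-g}(\widehat g-g)]=0$. Since $|g|,|\widehat g|\le\lambda$, Taylor's formula gives
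\[
\tfrac12e^{-\lambda}\,\E(\widehat g-g)^2\le\E e^{-\widehat g}-\E e^{-g}\le3\xi .
\]
For $h\in\cD$ containing $k$, let $g_h$ and $\widehat g_h$ be the parts of $g$ and $\widehat g$ made of the terms $h'\supseteq h$. They are obtained by centering in each variable of $h$. For fixed $x_{\cK\setminus h}$, this operation is an orthogonal projection for the uniform law of $x_h$. By [W], the conditional law of $X_h$ given the other variables is within a factor $e^{2\lambda t}$ of uniform. Therefore
\[
\E(\widehat g_h-g_h)^2\le e^{4\lambda t}\,\E(\widehat g-g)^2\le6e^{5\lambda t}\xi\le\kappa/16 .
\]
The coefficients of $\widehat g_h$ have $\ell_1$ norm at most $\lambda$, so also $|\Eh\widehat g_h^{\,2}-\E\widehat g_h^{\,2}|\le\kappa/100$.

If $h\notin\Delta$, then $g_h=0$, and $\Eh\widehat g_h^{\,2}\le\kappa/16+\kappa/100<\kappa/4$. If $h\in\cF_k$, then $g_h=\psi_h$, and $\E g_h^2\ge\kappa$ by [G]. In that case $\Eh\widehat g_h^{\,2}\ge9\kappa/16-\kappa/100>\kappa/4$. Thus every set that passes the test belongs to $\Delta$, and every member of $\cF_k$ passes. The maximal sets that pass are exactly the members of $\cF_k$.
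\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
The following identities are immediate from \eqref{eq:loss}:
\begin{equation}\label{eq:identities}
e^af_M(y-a)=f_{M+a}(y),\qquad
\partial_Mf_M(y)=\tfrac12e^M(y-M)_+^2,\qquad
\partial_Mf_M'(y)=e^M(y-M)_+ .
\end{equation}
We also need a fact about the constraint. If $H\ge0$ is convex and differentiable, and $w$ minimizes $H$ over $\|w\|_1\le L$, then for every $v$,
\begin{equation}\label{eq:constraint}
H(v)-H(w)\ge\langle\nabla H(w),v-w\rangle\ge-\frac{H(0)}L\,(\|v\|_1-L)_+ .
\end{equation}
Indeed, optimality gives $\langle\nabla H(w),w\rangle=-L\|\nabla H(w)\|_\infty$. Convexity then gives $H(0)\ge L\|\nabla H(w)\|_\infty$, and H\"older's inequality yields \eqref{eq:constraint}.

\medskip\noindent\emph{A change of variables.}
Write $\Phi=\Phi_B$. Let $J$ be the vector with the same index set whose $(g,j)$ coordinate is $\vartheta_{g\cup\{j\}}$ for $j\in S$ and is zero otherwise. Condition on all coordinates of $\theta$ that do not occur in $J$. We consider only values of $J$ for which [W] holds. Each set $g\cup\{j\}$ meets $B$, so these values satisfy $\|J\|_1\le r\lambda=s$.

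Let $\pi_0$ be the distribution obtained by setting $J=0$, and let $\E_0$ be its expectation. It also satisfies [W]. The distribution for a general $J$ is $\pi_0e^{a_J}/Z_J$, where
\[
a_J=\langle J,\Phi\rangle,\qquad|a_J|\le s,\qquad Z_J=\E_0e^{a_J}\le e^s .
\]
Write $w=u+J$ and $y_u=-\langle u,\Phi\rangle$. The first identity in \eqref{eq:identities} gives
\[
Z_J\,\cL_{B,M}(u+J)=\E_0f_{M+a_J}(y_u)=:H_J(u).
\]
Thus the bias $u_J=w^{B,M}-J$ minimizes $H_J$ over $\|u+J\|_1\le L$, and $J$ affects this objective only through the position of the cap. By \eqref{eq:constraint}, for every $u$,
\begin{equation}\label{eq:optimal}
H_J(u)-H_J(u_J)\ge\langle\nabla H_J(u_J),u-u_J\rangle\ge-\frac{e^s}L\,(\|u+J\|_1-L)_+ .
\end{equation}

\medskip\noindent\emph{Choice of the cap.}
For $\mu\ge0$, let $V(\mu)=\min_{\|u\|_1\le L}\E_0f_\mu(y_u)$. This function is nondecreasing, takes values in $[0,1]$, and does not depend on $J$. The $R$ intervals $[M-2s,M+s]$, $M\in\cM$, have disjoint interiors and lie in $[0,\infty)$. So there is a smallest $M\in\cM$ with
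\[
V(M+s)-V(M-2s)\le1/R .
\]
We fix this cap, which does not depend on $J$.

Apply \eqref{eq:optimal} to the minimizer $u$ that defines $V(M+s)$. Since $f_\mu$ increases with $\mu$, we obtain
\[
\E_0f_{M-s}(y_{u_J})\le H_J(u_J)\le V(M+s)+se^s/L .
\]
Since $\|u_J\|_1\le L+s$, inequality \eqref{eq:constraint} also gives
\[
\E_0f_{M-2s}(y_{u_J})\ge V(M-2s)-s/L .
\]
As $L\ge R$, the difference of these two expectations is at most $1/R+2se^s/L\le3e^{2s}/R$. Integrating the second identity in \eqref{eq:identities} and using $s\ge1$, we have
\[
f_{M-s}(y)-f_{M-2s}(y)\ge\tfrac12e^{M-2s}(y-M+s)_+^2 .
\]
Consequently, for all the values of $J$ under consideration,
\begin{equation}\label{eq:tail}
\E_0\big[e^M(y_{u_J}-M+s)_+^2\big]\le6e^{4s}/R .
\end{equation}

\medskip\noindent\emph{Stability of the bias.}
Take two values $J$ and $J'$. Abbreviate $u=u_J$, $y=y_u$ and $\mu=M+a_J$, define $u',y',\mu'$ likewise, and let $d=\|J-J'\|_1$. Then $\mu,\mu'\in[M-s,M+s]$ and $|\mu-\mu'|\le d$. Both $\|u'+J\|_1$ and $\|u+J'\|_1$ are at most $L+d$. Adding the two corresponding gradient inequalities in \eqref{eq:optimal} gives
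\begin{equation}\label{eq:upper}
\E_0\big[(f_\mu'(y)-f_{\mu'}'(y'))(y-y')\big]\le2e^sd/L .
\end{equation}
We claim that, pointwise, with $\zeta=(\min(y,y')-M+s)_+$,
\begin{equation}\label{eq:pointwise}
(f_\mu'(y)-f_{\mu'}'(y'))(y-y')\ge\tfrac12(f_0'(y)-f_0'(y'))(y-y')-\tfrac12d^2e^{M+3s}\zeta^2 .
\end{equation}
By symmetry we may suppose that $y\ge y'$. The left-hand side is $T_1+T_2$, where
\[
T_1=(f_\mu'(y)-f_\mu'(y'))(y-y'),\qquad T_2=(f_\mu'(y')-f_{\mu'}'(y'))(y-y').
\]
Since $f_\mu''\ge f_0''$, the quantity $T_1/2$ is at least the first term on the right of \eqref{eq:pointwise}. The third identity in \eqref{eq:identities} gives $|T_2|\le de^{M+s}\zeta(y-y')$. This proves the claim when $\zeta=0$. If $\zeta>0$, then $y'>M-s$, and so $f_\mu''\ge e^{M-s}$ on all of $[y',y]$. Hence
\[
\tfrac12T_1+T_2\ge\tfrac12e^{M-s}(y-y')^2-de^{M+s}\zeta(y-y')\ge-\tfrac12d^2e^{M+3s}\zeta^2,
\]
which proves \eqref{eq:pointwise}.

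Lemma \ref{lem:curv}, applied to $\pi_0$ with cap $0$, gives $\E_0[(f_0'(y)-f_0'(y'))(y-y')]\ge c\|u-u'\|^2$. Combining this with \eqref{eq:tail}, \eqref{eq:upper} and \eqref{eq:pointwise}, we obtain
\begin{equation}\label{eq:stability}
c\|u-u'\|^2\le\frac{4e^s}L\,d+\frac{6e^{7s}}R\,d^2 .
\end{equation}

\medskip\noindent\emph{The volume bound.}
Let $S'\subseteq S$ be nonempty, and put $D=p|S'|\le pt$. Condition also on the blocks of $J$ outside $S'$. Two remaining values $J,J'$ satisfy $d\le\sqrt D\|J-J'\|$. By \eqref{eq:constants} and \eqref{eq:stability},
\[
\|u-u'\|^2\le\frac{\varepsilon\sqrt D}{16}\|J-J'\|+\frac18\|J-J'\|^2 .
\]
If $\|J-J'\|\ge\varepsilon\sqrt D/2$, it follows that $\|u-u'\|\le\|J-J'\|/2$. Since $w=u+J$ and $w'=u'+J'$, we conclude that in all cases
\[
\|J-J'\|\le\max\big\{\varepsilon\sqrt D/2,\ 2\|(w-w')_{S'}\|\big\}.
\]
Thus the values of $J_{S'}$ for which $w_{S'}$ lies in a given cube of side $\varepsilon$ are contained in a ball of radius $2\varepsilon\sqrt D$ in $\mathbb R^D$. Its volume is at most $(2\pi e/D)^{D/2}(2\varepsilon\sqrt D)^D\le(9\varepsilon)^D$. This set of values is measurable, because the unique minimizer $w$ is continuous in $J$.

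Every set $g\cup\{j\}$ with $j\in S$ is contained in $F$ and has size between $2$ and $m$. By [S$_m$], the corresponding coordinate has density at most $1/\sigma$ given any collection of the other coordinates, since this bound is preserved by mixtures. By the chain rule, the conditional density of $J_{S'}$ is at most $\sigma^{-D}$. So $w_{S'}$ lies in a given cube with conditional probability at most $(9\varepsilon/\sigma)^D$. Finally, the product of the balls of radii $\rho_j\ge\varepsilon$ is covered by at most $\prod_{j\in S'}(3\rho_j/\varepsilon)^p$ such cubes. Summing over them and removing the conditioning proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $\nu_*=\lceil(\gamma/8)\log_2K\rceil$ and $\delta_1=\alpha\delta/(2\lambda K)$, and choose
\begin{equation}\label{eq:tuning}
\varepsilon=\sigma2^{-\nu_*-1},\qquad
\tau=\Big(\frac{c\sigma^2}{192}\Big)^t10^{-32t/\gamma}\,\delta_1^{16/(p\gamma)} .
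\end{equation}
The running time follows from Lemma \ref{lem:cost}. Since $\varepsilon\ge\sigma K^{-\gamma/8}/4$, Lemma \ref{lem:sample} applies. On its event, every $\widehat w=\widehat w^{B,M}$ satisfies $1+\|\widehat w\|^2\le1+(\sqrt{2/c}+1)^2\le6/c$. Hence
\begin{equation}\label{eq:weights}
\omega_j\ge\max\Big\{\frac1{2K},\ \frac c{12}\|\widehat w_j\|^2\Big\}.
\end{equation}

Generators of size at most $r$ always belong to $\cD$, since $\varnothing\in\cS_{B,M}$. For each larger generator $F$, fix $B\subset F$ of size $r$, and take $S$, $M$ and $w$ as in Lemma \ref{lem:ball}. For $j\in S$, let $\nu_j$ be the largest $\nu\in\{1,\ldots,\nu_*\}$ with $\|w_j\|\le\sigma2^{-\nu}$, and let $\nu_j=0$ if there is none. Given integers $0\le k_j\le\nu_*$, apply the lemma to $S'=\{j:k_j\ge1\}$. This gives
\[
\Prob(\nu_j=k_j\text{ for all }j\in S)\le\prod_{j\in S}27^p2^{-pk_j}.
\]
It follows that
\[
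\E\,2^{(p/2)\sum_j\nu_j}\le\Big(\frac{27^p}{1-2^{-p/2}}\Big)^t\le100^{pt}.
\]
By Markov's inequality, with probability at least $1-\delta_1$,
\begin{equation}\label{eq:levels}
2^{\sum_j\nu_j}\le10^{4t}\delta_1^{-2/p}.
\end{equation}
Each generator has $\|\theta_F\|_1\ge\alpha$ by [G]. By [W], each variable therefore belongs to at most $\lambda/\alpha$ generators. So \eqref{eq:levels} holds for all generators of size greater than $r$ with probability at least $1-\delta/2$.

Suppose that this event and the event of Lemma \ref{lem:sample} both occur. If $\nu_j<\nu_*$, then $\|w_j\|>\sigma2^{-\nu_j-1}\ge2\varepsilon$, and so $\|\widehat w_j\|\ge\sigma2^{-\nu_j-2}$. By \eqref{eq:weights}, $\omega_j\ge c\sigma^24^{-\nu_j}/192$. If $\nu_j=\nu_*$, then $\omega_j\ge1/(2K)\ge\frac122^{-8\nu_j/\gamma}$. In both cases,
\[
\omega_j\ge\frac{c\sigma^2}{192}\,2^{-8\nu_j/\gamma}.
\]
Together with \eqref{eq:levels}, this gives $\prod_{j\in S}\omega_j\ge\tau$, so that $F\in\cD$. Part (ii) of Lemma \ref{lem:sample} now yields $\widehat\cF_k=\cF_k$ for all $k$, and hence $\widehat\Delta=\Delta$.
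\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Here $r=p=1$. Choose
\begin{equation}\label{eq:tuning2}
\varepsilon=\frac{\alpha\sigma\delta}{108\lambda t},\qquad\tau=(c\varepsilon^2/12)^t .
\end{equation}
These values do not depend on $K$, so Lemmas \ref{lem:sample} and \ref{lem:cost} give the stated sample size and running time.

Fix $k$. For each $F\in\cF_k$ with $|F|\ge2$, apply Lemma \ref{lem:ball} with $B=\{k\}$. Each $j\in F\setminus\{k\}$ satisfies $\Prob(|w_j|\le2\varepsilon)\le54\varepsilon/\sigma$. There are at most $\lambda t/\alpha$ pairs $(F,j)$, so with probability at least $1-\delta/2$ none of these events occurs. On the event of Lemma \ref{lem:sample}, we then have $|\widehat w_j|\ge\varepsilon$, and $\omega_j\ge c\varepsilon^2/12$ by \eqref{eq:weights}. Thus $\cF_k\subseteq\cD$, and $\widehat\cF_k=\cF_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}]
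For $m=2$ and $r=\lceil4\gamma^{-1/2}\rceil$, the exponent $r+1+2\gamma+16/(p\gamma)$ is at most $8\gamma^{-1/2}+4$. For $m=\infty$ and $r=\lceil\log_2(1/\gamma)\rceil+5$, it is at most $\log_2(1/\gamma)+10$. We apply these bounds with $\gamma/2$ in place of $\gamma$, which absorbs the logarithm in the sample size. This proves the upper bounds in part 1.

For the lower bounds, let $\gamma$ be small. Take $t=\lfloor\sqrt{2/\gamma}\rfloor$ if $m=2$, and $t=\lfloor\log_2(1/\gamma)\rfloor$ if $m=\infty$. Let $b$ be the number of subsets of a $t$-set that have size between $2$ and $m$. In both cases $b\gamma\le1$.

Consider $K=n+t\lfloor n/t\rfloor\le2n$ binary variables and $\lfloor n/t\rfloor+1$ disjoint blocks of size $t$. The variables outside the blocks are uniform and independent of everything else. Each block $F$ is independent of the others, with law proportional to
\[
\exp(z_F+\eta_F),\qquad \eta_F=\sum_{h\subseteq F,\ 2\le|h|\le m}\xi_hz_h,
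\]
where the $\xi_h$ are independent and uniform on $[0,1/b]$. Conditions [W], [G] and [S$_m$] hold with $\lambda=2$, $\alpha=1$ and $\sigma=1/b$. Suppose that an algorithm recovers the blocks with probability at least $3/4$, from $N=O(K^\gamma)$ observations and in $O(K^a)$ operations.

Call a block \emph{quiet} if all its $\xi_h$ are at most $1/(10b\sqrt N)$. This has probability $(10\sqrt N)^{-b}=\Omega(K^{-1/2})$, independently across blocks. So a quiet block exists with probability $1-o(1)$. In a quiet block, $|\eta_F|\le1/(10\sqrt N)$. Let $\E_*$ denote expectation under the law proportional to $\exp(z_F)$. By Hoeffding's lemma, the Kullback--Leibler divergence of this law from the law of the block is
\[
\log\E_*e^{\eta_F}-\E_*\eta_F\le\frac1{200N}.
\]
By Pinsker's inequality, deleting $\eta_F$ from the first quiet block changes the law of the whole sample by at most $1/20$ in total variation.

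Now take $N$ observations from a noisy parity instance on $n$ variables with unknown set $T$. Draw the coefficients of all blocks, and simulate every block except the first quiet one. Use the given $n$ variables in place of that block and of the variables outside the blocks. Permute the $K$ variables uniformly at random and run the algorithm. Whatever $T$ is, the positions of the blocks are uniformly distributed and independent of the coefficients. The algorithm therefore finds all blocks with probability at least $3/4-1/20-o(1)$, which exceeds $2/3$ for large $n$. The block that we did not simulate is $T$. The reduction takes $O(n^{\max(a,2)})$ operations. For small $\gamma$, hypothesis [P] thus gives $a\ge a_0t$, which completes part 1.

For part 2, let $t\ge3$, $K=n$ and $\alpha=\sigma=n^{-2}$. Draw independent coefficients $\xi_h$, uniform on $[\sigma,2\sigma]$, for all pairs $h$. Put $\eta=\sum_h\xi_hz_h$, so that $|\eta|\le1$. Accept each noisy parity observation $x$ with probability $e^{\eta(x)-1}\ge e^{-2}$. The accepted observations have law proportional to $\exp(z_T+\eta)$. The generators of this model are $T$ and the pairs not contained in $T$. It satisfies [W] with $\lambda=2$, as well as [G] and [S$_2$].

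By Markov's inequality, $\lceil12e^2N\rceil$ trials produce $N$ accepted observations with probability at least $11/12$. Each trial costs $O(n^2)$ operations. The assumed algorithm then identifies $T$ as the only generator of size $t$. The overall success probability is at least $2/3$, and the cost is $O(n^{5a(t)+2})$. Hypothesis [P] gives $5a(t)+2\ge a_0t$ for all large $t$.
\end{proof}

\end{document}
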